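\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,bm,enumitem,hyperref}

\newcommand{\vect}[1]{\boldsymbol{#1}}
\newcommand{\vu}{\vect{u}}
\newcommand{\vv}{\vect{v}}
\newcommand{\strain}{\vect{\varepsilon}}
\newcommand{\dx}{\mathrm{d}x}
\newcommand{\dy}{\mathrm{d}y}
\newcommand{\rmin}{\underline{\rho}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\TV}{\operatorname{TV}}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{Existence and mesh-independence for the sensitivity filter in topology optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
O.~Sigmund [A 99 line topology optimization code written in Matlab, Structural and Multidisciplinary Optimization 21 (2001) 120--127] regularized the minimum compliance problem with a heuristic, the sensitivity filter, that he had introduced in 1994. He noted that it gives mesh-independent designs in practice but had not been proven to ensure the existence of solutions. We prove both properties for the original filter, with any penalization exponent and any loads of finite energy. The filtered optimality conditions always have a solution. Outside a trivial case, all solutions are Lipschitz continuous, and every sequence of finite element solutions has a subsequence that converges \emph{uniformly} to one of them. We also show that the filter is an implicit perimeter control, with a constant that does not depend on the loads, the material law or the mesh size. Finally, we establish mesh-independence results for the optimality criteria iteration.
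\end{abstract}

\end{frontmatter}

\section{Introduction}

A basic task in structural design is to lay out a limited amount of material so that the resulting body is as stiff as possible \cite{Bendsoe2003}. In the solid isotropic material with penalization (SIMP) model, the layout is a material distribution $\rho:\Omega\to[\rmin,1]$, the local stiffness is proportional to $\rho^p$, and one minimizes the compliance, $J$. For $p>1$ this problem has, in general, no minimizer, and its discretizations develop checkerboards or ever finer members \cite{SigmundPetersson1998}. Sigmund \cite{Sigmund1994,Sigmund1997} proposed a remedy that changes neither the objective nor the state equation. Before it is passed to the optimizer, the derivative of $J$ with respect to the density of the element $T$ is replaced by
\begin{align}
\widehat{\frac{\partial J}{\partial\rho_T}}
=\frac{1}{\rho_T\sum_{T'}K(x_T-x_{T'})}\sum_{T'}K(x_T-x_{T'})\,\rho_{T'}\frac{\partial J}{\partial\rho_{T'}}.
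\label{eq:sigmund}
\end{align}
Here $x_T$ is the centroid of $T$, $K(x):=\max\{0,1-|x|/R\}$, and the radius $R$ is held fixed as the mesh is refined. This \emph{sensitivity filter} is the regularization in the 99 line code \cite{Sigmund2001} and in many of its descendants. In \cite{Sigmund2001} it is stressed that the filter had not been shown to ensure existence, and that the evidence for mesh-independence is computational.

Other regularizations are well understood. Existence and finite element convergence are known for perimeter control \cite{Ambrosio1993,Petersson1999}, slope constraints \cite{PeterssonSigmund1998} and the density filter, which averages $\rho$ inside the state equation \cite{Bourdin2001}. For density filters and $W^{1,p}$-penalties, Papadopoulos \cite{Papadopoulos2025} proved strong convergence to every isolated minimizer, while noting that sensitivity filtering falls outside his framework. All these arguments minimize a functional, and no functional with derivative (\ref{eq:sigmund}) is available \cite{Sigmund2007}. Studies of the sensitivity filter have therefore turned to related variational problems. Sigmund and Maute \cite{SigmundMaute2012} interpreted the filter through nonlocal elasticity. Evgrafov and Bellido \cite{Evgrafov2019,Evgrafov2020} constructed a nonlocal diffusion model in this spirit, and proved that its compliance has minimizers for $1\le p\le2$. Talischi and Paulino \cite{Talischi2013} wrote the filtered update in the continuum, and derived a similar, but different, algorithm from Tikhonov regularization. We know of no existence or convergence theorem for the designs defined by (\ref{eq:sigmund}) itself.

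The aim of this paper is to supply these theorems. We study \emph{stationary designs}, that is, solutions of the first-order optimality conditions in which (\ref{eq:sigmund}) takes the place of the true derivative. These are the conditions that the optimizer attempts to satisfy. We show that stationary designs exist and are Lipschitz continuous, that their total variation is at most a geometric constant times their volume divided by $R$, and that discrete stationary designs converge to them uniformly along subsequences.

Our starting point is the analysis by Papadopoulos and S\"uli \cite{PapadopoulosSuli2022} of the Borrvall--Petersson model for Stokes flow \cite{Borrvall2003}. There, $\rho$ satisfies a variational inequality of the form
\begin{align}
\int_\Omega\alpha'(\rho)\,w\,(\eta-\rho)\,\dx\ge0\quad\text{for all admissible }\eta,
\label{eq:PS}
\end{align}
where $w$ is the squared speed of the fluid. Their key idea is that, if $\alpha$ is strongly convex, then $\rho$ inherits regularity and strong convergence from the weight $w$. They combine this with localization in a ball around each isolated solution. We observe that the factor $1/\rho_T$ in (\ref{eq:sigmund}) puts the filtered optimality conditions in exactly the form (\ref{eq:PS}), with $\alpha=-\log$ and with $w$ a local average of the strain energy. Two differences must be overcome. There is no functional, so fixed point and degree theory replace minimization. Moreover, the state is not weakly continuous in $\rho$, so compactness is lost if the multiplier of the volume constraint tends to zero, and this has to be ruled out.

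Section \ref{sec:foc} formulates the filtered optimality conditions and proves existence. The perimeter bound is derived in Section \ref{sec:regularity}. Section \ref{sec:fem} treats finite element convergence, including the question of which stationary designs are approximated and at what rate. Section \ref{sec:oc} concerns the optimality criteria iteration. In the appendix we show that strong convergence can fail for the safeguarded filter of \cite{Andreassen2011}, which removes the factor $1/\rho_T$ at small densities.

\section{Filtered optimality conditions and existence}
\label{sec:foc}

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded, connected, polygonal or polyhedral Lipschitz domain. Let $V$ be a closed subspace of $H^1(\Omega)^d$ that contains $H^1_0(\Omega)^d$ and no nonzero rigid motion, so that Korn's inequality holds on $V$, and let $l\in V^*$ be the load. We write $\strain(\vv)$ for the symmetric gradient and $\mathbb C\strain:=2\mu_L\strain+\lambda_L\operatorname{tr}(\strain)\vect{I}$, with constants $\mu_L>0$ and $2\mu_L+d\lambda_L>0$. The material distributions belong to
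\begin{align*}
D&:=\{\eta\in L^\infty(\Omega):\rmin\le\eta\le1\text{ a.e.}\},&
C_\gamma&:=\Big\{\eta\in D:\int_\Omega\eta\,\dx\le\gamma|\Omega|\Big\}.
\end{align*}
The parameters and the stiffness interpolation, $k$, are always assumed to satisfy:
\begin{enumerate}[label=({A}\arabic*)]
\item $0<\rmin<\gamma<1$ and $0<R\le\operatorname{diam}\Omega$; \label{A1}
\item $k\in C^2([\rmin,1])$, $k>0$ and $k'>0$. \label{A2}
\end{enumerate}
This includes $k(\rho)=\rho^p$ for every $p\ge1$.

We introduce the continuous and discrete problems together. For mesh sizes $0<h\le R/8$, let $\mathcal T_h$ be a partition of $\Omega$ into convex elements of diameter at most $h$. Set $\pi_hx:=x_T$ for $x\in T$ and $I_hv:=v\circ\pi_h$, and let $C_{\gamma,h}$ consist of the piecewise constant members of $C_\gamma$. The finite element spaces $V_h\subset V$ are always assumed to satisfy:
\begin{enumerate}[label=({F}\arabic*)]
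\item $\inf_{\vv_h\in V_h}\|\vv-\vv_h\|_{H^1(\Omega)}\to0$ as $h\to0$, for every $\vv\in V$. \label{F1}
\end{enumerate}
The value $h=0$ denotes the continuous problem: $\pi_0$ and $I_0$ are identities, $V_0=V$ and $C_{\gamma,0}=C_\gamma$. We usually drop the subscript $0$. Sequences $h_j\to0$ may contain zeros.

For $\eta\in D$, the displacement $\vu_h(\eta)\in V_h$ is the solution of
\begin{align}
\int_\Omega k(\eta)\,\mathbb C\strain(\vu_h(\eta)):\strain(\vv_h)\,\dx=l(\vv_h)\quad\text{for all }\vv_h\in V_h.
\label{eq:state}
\end{align}
The compliance $J_h(\eta):=l(\vu_h(\eta))$ has derivative $-E_h(\eta)/\eta$, where
\begin{align*}
E_h(\eta):=\eta\,k'(\eta)\,\mathbb C\strain(\vu_h(\eta)):\strain(\vu_h(\eta))\ge0.
\end{align*}
For $g\in L^1(\Omega)$ and $x\in\bar\Omega$, define
\begin{align*}
N_h(x):=\int_\Omega K(x-\pi_hy)\,\dy,\qquad
F_hg(x):=\frac{1}{N_h(x)}\int_\Omega K(x-\pi_hy)\,g(y)\,\dy,
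\end{align*}
and let $W_h(\eta):=F_hE_h(\eta)$. The filtered derivative is $-I_hW_h(\eta)/\eta$. On a mesh of equal elements, its value on $T$ is exactly (\ref{eq:sigmund}) divided by $|T|$.

\begin{definition}[Stationary design]
Let $\alpha(s):=-\log s$. We call $\rho\in C_{\gamma,h}$ a stationary design if
\begin{align}
\int_\Omega\alpha'(\rho)\,I_hW_h(\rho)\,(\eta-\rho)\,\dx\ge0\quad\text{for all }\eta\in C_{\gamma,h}.
\tag{FOC$_h$}\label{FOC}
\end{align}
The set of stationary designs is denoted by $S_h$, and $S:=S_0$.
\end{definition}

Let $U:=\{x\in\Omega:W(1)(x)>0\}$ be the $R$-neighborhood of the region in which the fully solid body is strained. The design problem is trivial if there is enough material to fill $U$. The following assumption excludes that case:
\begin{enumerate}[label=({A}\arabic*)]
\setcounter{enumi}{2}
\item $|U|+\rmin\,|\Omega\setminus U|>\gamma|\Omega|$. \label{A3}
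\end{enumerate}
It is automatic for boundary loads; see Lemma \ref{lem:ucp}. We write $\Pi(s):=\max\{\rmin,\min\{1,s\}\}$ and $D_L:=\{\eta\in D:\Lip(\eta)\le L\}$, where $\Lip$ is the Lipschitz constant on $\bar\Omega$. The set $D_L$ is convex and compact in $L^\infty(\Omega)$.

\begin{theorem}[Existence]
\label{th:existence}
The set $S$ is non-empty. If \ref{A3} holds, then $S\subset D_L$ for some $L<\infty$, and every $\rho\in S$ satisfies $\int_\Omega\rho\,\dx=\gamma|\Omega|$ and $\rho=\Pi(W(\rho)/\lambda)$ for some $\lambda>0$.
\end{theorem}

We first record the mapping properties of $W_h$ and the pointwise form of (\ref{FOC}). Lemma \ref{lem:multiplier} then keeps the multiplier away from zero, which allows us to recast (\ref{FOC}) as a compact fixed point problem in Proposition \ref{prop:fixed}.

Since $\Omega$ is Lipschitz, there is a $c_\Omega>0$ such that $|\Omega\cap B_r(x)|\ge c_\Omega r^d$ for $x\in\bar\Omega$ and $0<r\le\operatorname{diam}\Omega$. The function $K(x-\pi_hy)$ is $R^{-1}$-Lipschitz in $x$, is at least $1/2$ if $|x-y|\le R/4$, and vanishes if $|x-y|\ge9R/8$. Hence, on $\bar\Omega$,
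\begin{align}
\tfrac12c_\Omega(R/4)^d\le N_h\le|B_{2R}|,\qquad\Lip(N_h)\le|B_{2R}|/R.
\label{eq:N}
\end{align}
We set $\|v\|_{0,1}:=\|v\|_\infty+\Lip(v)$. Constants denoted by $C$ never depend on $h$.

\begin{lemma}
\label{lem:W}
For all $\eta,\zeta\in D$ we have $\|W_h(\eta)\|_{0,1}\le C$ and
\begin{align}
\|\vu_h(\eta)-\vu_h(\zeta)\|_{H^1(\Omega)}&\le C\|(\eta-\zeta)\strain(\vu_h(\zeta))\|_{L^2(\Omega)},\label{eq:stab}\\
\|W_h(\eta)-W_h(\zeta)\|_{0,1}&\le C\|\eta-\zeta\|_\infty,\label{eq:Wlip}\\
\|W_h(\eta)-W(\eta)\|_\infty&\le C\Big(h+\inf_{\vv_h\in V_h}\|\vu(\eta)-\vv_h\|_{H^1(\Omega)}\Big).\label{eq:Wcons}
\end{align}
If $h_j\to0$ and $\eta_j\to\eta$ in $L^\infty(\Omega)$ with $\eta_j\in D$, then $\vu_{h_j}(\eta_j)\to\vu(\eta)$ in $H^1(\Omega)^d$, and both $W_{h_j}(\eta_j)$ and $I_{h_j}W_{h_j}(\eta_j)$ converge uniformly to $W(\eta)$.
\end{lemma}
\begin{proof}
Korn's inequality bounds $\vu_h(\eta)$ in $H^1(\Omega)^d$, uniformly in $h$ and $\eta$. Subtracting the equations (\ref{eq:state}) for $\eta$ and $\zeta$ and testing with the difference of the solutions gives (\ref{eq:stab}). As $sk'(s)$ is Lipschitz, it follows that $\|E_h(\eta)\|_{L^1}\le C$ and $\|E_h(\eta)-E_h(\zeta)\|_{L^1}\le C\|\eta-\zeta\|_\infty$. Also, $\|E_h(\eta)-E(\eta)\|_{L^1}\le C\|\vu_h(\eta)-\vu(\eta)\|_{H^1}$, which C\'ea's lemma bounds by the best approximation error. By (\ref{eq:N}) and the Lipschitz continuity of $K$,
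\begin{align*}
\|F_hg\|_{0,1}\le C\|g\|_{L^1(\Omega)},\qquad\|F_hg-Fg\|_\infty\le Ch\|g\|_{L^1(\Omega)}.
\end{align*}
The bounds on $W_h$ follow. The last assertion follows from these estimates, \ref{F1}, and $\|I_hv-v\|_\infty\le h\Lip(v)$.
\end{proof}

\begin{lemma}
\label{lem:pointwise}
Let $\rho\in C_{\gamma,h}$, and let $w\in L^\infty(\Omega)$ be nonnegative, and piecewise constant if $h>0$. Then (\ref{eq:PS}) holds for all $\eta\in C_{\gamma,h}$ if and only if there is a $\lambda\ge0$ such that $\lambda(\int_\Omega\rho\,\dx-\gamma|\Omega|)=0$ and
\begin{align}
\rho=1\text{ a.e.~in }\{w>\lambda\rho\},\qquad\rho=\rmin\text{ a.e.~in }\{w<\lambda\rho\}.
\label{eq:kkt}
\end{align}
If $\lambda>0$, then (\ref{eq:kkt}) is equivalent to $\rho=\Pi(w/\lambda)$.
\end{lemma}
\begin{proof}
The inequality says that $\rho$ maximizes the linear functional $\eta\mapsto\int_\Omega(w/\rho)\eta\,\dx$ over $C_{\gamma,h}$. The constant $\rmin$ satisfies the volume constraint strictly. By the Lagrange multiplier theorem for convex programs, the inequality is therefore equivalent to the existence of a complementary multiplier $\lambda\ge0$ for which $\rho$ maximizes $\int_\Omega(w/\rho-\lambda)\eta\,\dx$ under the box constraints alone. This is (\ref{eq:kkt}). The last claim is checked separately where $w/\lambda<\rmin$, where $w/\lambda>1$, and elsewhere.
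\end{proof}

Projection formulas of this kind are a standard source of regularity in optimal control \cite{Troltzsch2010}. Here $\lambda$ is an unknown, and the formula is useful only with a lower bound on it.

\begin{lemma}
\label{lem:multiplier}
Suppose that \ref{A3} holds. There exist $\delta\in(0,1)$ and $h_0>0$ such that, for $0\le h\le h_0$, no $\rho\in C_\gamma$ satisfies $\rho\ge1-\delta$ a.e.~in $\{I_hW_h(\rho)>\delta\}$.
\end{lemma}
\begin{proof}
Otherwise there are $\delta_j\to0$, $h_j\to0$ and $\rho_j\in C_\gamma$ with this property. Let $\vu_j:=\vu_{h_j}(\rho_j)$ and $w_j:=W_{h_j}(\rho_j)$. By Lemma \ref{lem:W} and the Arzel\`a--Ascoli theorem, we may assume that $w_j$, and hence $I_{h_j}w_j$, converges uniformly to some nonnegative $w\in C(\bar\Omega)$. Let $Z:=\{x\in\bar\Omega:w(x)=0\}$. Then $\rho_j\to1$ a.e.~in $\Omega\setminus Z$.

If $x\in Z$ and $r<R$, then $K(x-\pi_{h_j}y)\ge(R-r)/(2R)$ for all $y\in\Omega\cap B_r(x)$ and all large $j$. By \ref{A2},
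\begin{align}
\|\strain(\vu_j)\|^2_{L^2(\Omega\cap B_r(x))}\le C(r)\,w_j(x)\to0.
\label{eq:dead}
\end{align}
Since $Z$ is compact, $\strain(\vu_j)\to0$ in $L^2(Z)$.

Let $\eta_j:=\rho_j$ in $\Omega\setminus Z$ and $\eta_j:=1$ in $Z$. By (\ref{eq:stab}) with $\zeta=\rho_j$, we have $\vu_{h_j}(\eta_j)-\vu_j\to\vect{0}$. On the other hand, $\eta_j\to1$ a.e.~and $\vu_{h_j}(1)\to\vu(1)$ strongly. Thus (\ref{eq:stab}) with $\zeta=1$ and dominated convergence give $\vu_{h_j}(\eta_j)\to\vu(1)$. Hence $\vu_j\to\vu(1)$ in $H^1(\Omega)^d$.

Now (\ref{eq:dead}) shows that $\strain(\vu(1))$ vanishes in $\Omega\cap B_R(x)$ for each $x\in Z$. Therefore $U\cap Z=\varnothing$, and
\begin{align*}
\gamma|\Omega|\ge\liminf_{j\to\infty}\int_\Omega\rho_j\,\dx\ge|U|+\rmin\,|\Omega\setminus U|,
\end{align*}
contrary to \ref{A3}.
\end{proof}

For $z\in L^\infty(\Omega)$, let $M(z):=\Pi(e^{z-\sigma})$, with $\sigma\in\mathbb R$ chosen so that $\int_\Omega M(z)\,\dx=\gamma|\Omega|$. Such a $\sigma$ exists by the intermediate value theorem. Two choices of $\sigma$ give ordered functions with the same integral, so $M(z)$ is well defined. By Lemma \ref{lem:pointwise}, it solves (\ref{eq:PS}) with $w=e^z$. We claim that
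\begin{align}
\Lip(M(z))\le\Lip(z),\qquad\|M(z)-M(z')\|_\infty\le2\|z-z'\|_\infty.
\label{eq:M}
\end{align}
The first bound holds because $s\mapsto\Pi(e^s)$ is $1$-Lipschitz. For the second, let $t:=\|z-z'\|_\infty$. Then $\Pi(e^{z'-\sigma-t})\le M(z)\le\Pi(e^{z'-\sigma+t})$, so the shift for $z'$ can be chosen in $[\sigma-t,\sigma+t]$. These two bounds are our counterparts of the regularity and stability estimates that are obtained from strong convexity in \cite[Secs.~3 and 4]{PapadopoulosSuli2022}.

Since $W_h$ may vanish, we truncate the logarithm. Set $s_0:=e^{-2}\rmin\delta$, and fix a nondecreasing $\chi\in C^2([0,\infty))$ with $\chi(s)=\log s$ for $s\ge s_0$. For use in Theorem \ref{th:generic}, we also allow the normalization of the filter to be perturbed. Given a Lipschitz function $\phi$ with $\|\phi\|_\infty\le1$, let $S_h^\phi$ be the set of stationary designs when $F_h$ is replaced by $e^\phi F_h$. Thus $S_h^0=S_h$.

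\begin{prop}[Fixed point formulation]
\label{prop:fixed}
Suppose that \ref{A3} holds and $0\le h\le h_0$. A function $\rho\in D$ belongs to $S_h^\phi$ if and only if
\begin{align}
\rho=M\big(I_h[\phi+\chi(W_h(\rho))]\big).
\label{eq:fixed}
\end{align}
In that case $\rho=\Pi(I_h[e^\phi W_h(\rho)]/\lambda)$ for some $\lambda>\delta/e$.
\end{prop}
\begin{proof}
Let $w:=I_h[e^\phi W_h(\rho)]$ and $\tilde w:=I_h[e^{\phi+\chi(W_h(\rho))}]$. Both functions exceed $\delta/e$ in the set $\{I_hW_h(\rho)>\delta\}$. Suppose that $\rho\in C_\gamma$ satisfies either (\ref{eq:kkt}) or $\rho=\Pi(\tilde w/\lambda)$. If $\lambda\le\delta/e$, then $\rho=1$ a.e.~in that set, which Lemma \ref{lem:multiplier} forbids. Hence $\lambda>\delta/e$ in both cases.

The functions $w$ and $\tilde w$ agree where $I_hW_h(\rho)\ge s_0$, and elsewhere both are at most $es_0<\rmin\lambda$. Therefore $\Pi(w/\lambda)=\Pi(\tilde w/\lambda)$. Since a positive multiplier forces $\int_\Omega\rho\,\dx=\gamma|\Omega|$, both implications follow from Lemma \ref{lem:pointwise}.
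\end{proof}

Define $G_h:D\to D$ by $G_h(\eta):=M(I_h\chi(W_h(\eta)))$. By Lemma \ref{lem:W} and (\ref{eq:M}), $G_h$ is continuous in $L^\infty(\Omega)$. As $M(I_hz)=I_h\Pi(e^{z-\sigma})$ for some $\sigma$, there is an $L$, independent of $h$, such that
\begin{align}
G_h(D)\subset I_hD_L.
\label{eq:range}
\end{align}

\begin{proof}[Proof of Theorem \ref{th:existence}]
Suppose that \ref{A3} holds. The set $D$ is closed, bounded and convex, and $G(D)$ lies in the compact set $D_L$. Schauder's theorem provides a fixed point of $G$, and all the claims follow from Proposition \ref{prop:fixed}.

If \ref{A3} fails, let $\rho:=1$ in $U$ and $\rho:=\rmin$ elsewhere, so that $\rho\in C_\gamma$. The strain $\strain(\vu(1))$ vanishes a.e.~outside $U$. Hence $\vu(\rho)=\vu(1)$ and $W(\rho)=W(1)$, and (\ref{eq:kkt}) holds with $w=W(\rho)$ and $\lambda=0$.
\end{proof}

We finish this section with the case of boundary loads:
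\begin{enumerate}[label=({A}\arabic*)]
\setcounter{enumi}{3}
\item $l\neq0$ and $l(\vv)=0$ for all $\vv\in H^1_0(\Omega)^d$. \label{A4}
\end{enumerate}

\begin{lemma}
\label{lem:ucp}
If \ref{A4} holds and $\eta\in D$ is Lipschitz, then $W(\eta)>0$ on $\bar\Omega$. In particular, \ref{A4} implies \ref{A3}.
\end{lemma}
\begin{proof}
We use the unique continuation theorem of Lin, Nakamura and Wang \cite{Lin2010}. It implies that an $H^1$ solution of the homogeneous isotropic Lam\'e system in a connected open set is zero if it vanishes on a ball, provided the coefficients $\mu(x),\lambda(x)$ are Lipschitz and $\mu$ and $\lambda+2\mu$ are bounded below by a positive constant.

If $W(\eta)(x)=0$, then $\vu(\eta)$ agrees with a rigid motion $\vect{r}$ on a ball in $\Omega$. By \ref{A4}, $\vu(\eta)-\vect{r}$ solves the homogeneous system with coefficients $k(\eta)\mu_L$ and $k(\eta)\lambda_L$, so $\vu(\eta)=\vect{r}$ in $\Omega$. Then $\vect{r}\in V$, whence $\vect{r}=\vect{0}$ and $l=0$, a contradiction. Taking $\eta=1$ gives $U=\Omega$.
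\end{proof}

\section{A perimeter bound for $\rho$}
\label{sec:regularity}

The Lipschitz constant in Theorem \ref{th:existence} depends on all the data. We now prove a bound on the total variation, $\TV$, that uses nothing about the state equation except the sign of $E_h$. For piecewise constant designs we need a condition that holds on quasi-uniform, shape-regular meshes:
\begin{enumerate}[label=({F}\arabic*)]
\setcounter{enumi}{1}
\item $\mathcal H^{d-1}(\partial T)\le\kappa|T|/h$ for all $T\in\mathcal T_h$. \label{F2}
\end{enumerate}

\begin{theorem}[Perimeter bound]
\label{th:perimeter}
Let $\nu$ be any finite nonnegative Borel measure on $\bar\Omega$, let $0\le h\le R/8$, and set $\tilde\rho:=\Pi((K*\nu)/N_h)$ and $\rho:=I_h\tilde\rho$. There is a constant $C_*$, depending only on $d$ and $c_\Omega$, such that
\begin{align}
\int_\Omega|\nabla\tilde\rho|\,\dx\le\frac{C_*}{R}\int_\Omega\rho\,\dx,\qquad
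\|\rho-\tilde\rho\|_{L^1(\Omega)}\le\frac{C_*h}{R}\int_\Omega\rho\,\dx.
\label{eq:BV}
\end{align}
If $h>0$ and \ref{F2} holds, then also $\TV(\rho)\le C_*\kappa R^{-1}\int_\Omega\rho\,\dx$.
\end{theorem}

Every stationary design with multiplier $\lambda>0$ has this form, with $\nu$ the image of the measure $\lambda^{-1}E_h(\rho)\,\dy$ under $\pi_h$. Under \ref{A3}, the coarea formula thus gives, for every $\rho\in S$,
\begin{align*}
\int_{\rmin}^1\operatorname{Per}(\{\rho>s\};\Omega)\,\mathrm ds\le\frac{C_*\gamma|\Omega|}{R},
\end{align*}
whatever the choice of $l$, $V$, $\mathbb C$, $k$ and $\rmin$. In this averaged sense, the thickness of the members is at least a fixed multiple of $R$.

The difficulty is that the mass of $\nu$ is not controlled, so the gradient of $K*\nu$ may be arbitrarily large. We split $\nu$ into pieces of small diameter and exploit radial monotonicity. Similar decompositions are used to bound the surface area of parallel sets; see \cite{Jog2020}. Let $\osc_tf(x)$ denote the oscillation of $f$ over the part of $\bar B_t(x)$ on which $f$ is defined.

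\begin{lemma}
\label{lem:cell}
Let $\nu\ge0$ be supported in $\bar B_{R/32}(0)$, with finite mass $|\nu|$. Set $f:=\min\{1,K*\nu\}$ and $a:=\min\{1,|\nu|\}$. Then
\begin{align*}
\int_{\mathbb R^d}\osc_tf\,\dx\le C(d)\,a\,t\,R^{d-1}\quad\text{for }0<t\le R.
\end{align*}
\end{lemma}
\begin{proof}
We have $0\le f\le a$, and $f=0$ outside $B_{2R}(0)$. This settles the case $t>R/16$, so let $t\le R/16$.

If $|x|\le R/4$, then $K*\nu\ge|\nu|/2$ on $\bar B_t(x)$. Hence $\osc_tf(x)=0$ if $|\nu|\ge2$, and otherwise $\osc_tf(x)\le2t|\nu|/R\le4at/R$. The ball $\bar B_{R/4}(0)$ therefore contributes at most $C(d)atR^{d-1}$.

Now let $x=r\omega$ with $|\omega|=1$ and $r>R/4$. For $s\ge R/8$ and $|y|\le R/32$,
\begin{align*}
\frac{\mathrm d}{\mathrm ds}|s\omega-y|\ge\frac{s-R/32}{s+R/32}\ge\frac12.
\end{align*}
Since $r-2t\ge R/8$, every $x'\in\bar B_t(x)$ satisfies
\begin{align*}
|(r-2t)\omega-y|\le|x-y|-t\le|x'-y|\le|x-y|+t\le|(r+2t)\omega-y|.
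\end{align*}
As $K$ is radially nonincreasing, $\osc_tf(x)\le f((r-2t)\omega)-f((r+2t)\omega)$. The right-hand side is nonnegative and vanishes for $r\ge2R$, and its integral in $r$ telescopes:
\begin{align*}
\int_{R/4}^\infty\osc_tf(r\omega)\,r^{d-1}\,\mathrm dr
\le(2R)^{d-1}\int_{R/4-2t}^{R/4+2t}f(s\omega)\,\mathrm ds\le4at(2R)^{d-1}.
\end{align*}
Integration over $\omega$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:perimeter}]
In this proof $C$ depends only on $d$ and $c_\Omega$. Partition $\mathbb R^d$ into half-open cubes of diameter $R/32$. Let $Q_j$ be those with $\nu(Q_j)>0$, and pick $y_j\in Q_j\cap\bar\Omega$. With $n:=|B_{2R}|$, let $\nu_j$ be the restriction of $\nu/n$ to $Q_j$, and set
\begin{align*}
f_j:=\min\{1,K*\nu_j\},\qquad a_j:=\min\{1,|\nu_j|\},\qquad A:=R^d\sum\nolimits_ja_j.
\end{align*}
The function $f:=\min\{1,(K*\nu)/n\}$ equals $\min\{1,\sum_jf_j\}$. Thus $f\le\sum_jf_j$ and $\osc_tf\le\sum_j\osc_tf_j$. By Lemma \ref{lem:cell}, centered at each $y_j$,
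\begin{align*}
\int_{\mathbb R^d}f\,\dx\le CA,\qquad\int_{\mathbb R^d}\osc_tf\,\dx\le\frac{Ct}{R}A.
\end{align*}
By (\ref{eq:N}), the function $b:=n/N_h$ satisfies $1\le b\le C$ and $\Lip(b)\le C/R$ on $\bar\Omega$. Since $b\ge1$, we have $\tilde\rho=\Pi(bf)\ge f$. Consequently $\osc_t\tilde\rho\le C\osc_tf+Ctf/R$ in $\Omega$.

To bound $A$, let $x\in\Omega\cap B_{R/4}(y_j)$. Then $|\pi_hx-y|<R/2$ for all $y\in Q_j$, so $\rho(x)\ge f_j(\pi_hx)\ge a_j/2$. The sets $\Omega\cap B_{R/4}(y_j)$ have measure at least $c_\Omega(R/4)^d$, and no point lies in more than $C$ of them. Hence $A\le C\int_\Omega\rho\,\dx$, and
\begin{align}
\int_\Omega\osc_t\tilde\rho\,\dx\le\frac{Ct}{R}\int_\Omega\rho\,\dx\quad\text{for }0<t\le R.
\label{eq:osc}
\end{align}
The function $\tilde\rho$ is Lipschitz, and thus differentiable a.e. Dividing (\ref{eq:osc}) by $t$ and applying Fatou's lemma as $t\to0$ gives the first bound in (\ref{eq:BV}). The choice $t=h$ gives the second.

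Finally, the centroids of $T$ and of its neighbors lie in $\bar B_{2h}(x)$ for every $x\in T$. Therefore, by \ref{F2},
\begin{align*}
\TV(\rho)\le\sum_{T\in\mathcal T_h}\mathcal H^{d-1}(\partial T)\inf_{T}\osc_{2h}\tilde\rho\le\frac{\kappa}{h}\int_\Omega\osc_{2h}\tilde\rho\,\dx,
\end{align*}
and we apply (\ref{eq:osc}) with $t=2h$.
\end{proof}

\begin{remark}
\label{rem:point}
Benchmarks such as the beam in \cite{Sigmund2001} use point loads and point supports, for which the energy diverges as $h\to0$. Theorem \ref{th:perimeter} still applies to the discrete stationary designs with $\lambda>0$. By (\ref{eq:BV}) and the compact embedding of $W^{1,1}(\Omega)$ in $L^1(\Omega)$, any sequence of such designs with $h\to0$ has a subsequence that converges in $L^s(\Omega)$, $s\in[1,\infty)$, to a function of bounded variation. Hence neither checkerboards nor ever finer microstructure can survive mesh refinement in this case either.
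\end{remark}

\section{Finite element approximation}
\label{sec:fem}

Throughout this section \ref{A3} holds. Since we have no uniqueness result, there are two questions, as in \cite{PapadopoulosSuli2022}: whether every discrete design is close to a continuous one, and whether every continuous design is approximated. For the second, we need a substitute for local minimality.

\begin{definition}[Isolated design and its index]
A design $\rho\in S$ is isolated if some closed ball of $L^\infty(\Omega)$, centered at $\rho$ and of positive radius, contains no other member of $S$. Its index is the Leray--Schauder degree at $0$ of the map $\eta\mapsto\eta-G(\Pi\eta)$ on the interior of that ball.
\end{definition}

The degree is defined because $G\circ\Pi$ is continuous and has relatively compact range; see \cite{Deimling1985}. If $S$ is finite, then the indices sum to one.

\begin{theorem}[Mesh-independence]
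\label{th:fem}
For $0<h\le h_0$ the set $S_h$ is non-empty, and:
\begin{enumerate}[label=(\roman*)]
\item Every sequence $\rho_h\in S_h$, $h\to0$, has a subsequence such that, for some $\rho\in S$,
\begin{align*}
\rho_h\to\rho\text{ in }L^\infty(\Omega),\quad\vu_h(\rho_h)\to\vu(\rho)\text{ in }H^1(\Omega)^d,\quad J_h(\rho_h)\to J(\rho).
\end{align*}
\item If $\rho\in S$ is isolated and has nonzero index, then there are $\rho_h\in S_h$ for which these limits hold as $h\to0$, without passing to a subsequence.
\end{enumerate}
\end{theorem}

The hypotheses in (ii) can be dispensed with after an arbitrarily small change in the normalization of the filter, and one then also obtains a rate. Let
\begin{align*}
\epsilon_h(L'):=h+\sup_{\eta\in D_{L'}}\inf_{\vv_h\in V_h}\|\vu(\eta)-\vv_h\|_{H^1(\Omega)}.
\end{align*}
The set $\vu(D_{L'})$ is compact in $V$, so $\epsilon_h(L')\to0$ by \ref{F1}. If it is bounded in $H^{1+s}(\Omega)^d$ for some $s\in(0,1]$, then standard elements give $\epsilon_h(L')=\mathcal O(h^s)$.

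\begin{theorem}[Generic approximation of all designs]
\label{th:generic}
There exist a nonzero finite-dimensional space $Y$ of Lipschitz functions and an $L'<\infty$ such that the following holds for Lebesgue almost every $\phi\in Y$ with $\|\phi\|_\infty\le1$. The set $S^\phi$ is finite and non-empty, and for all small $h$ the Hausdorff distance in $L^\infty(\Omega)$ between $S_h^\phi$ and $S^\phi$ is at most $C(\phi)\,\epsilon_h(L')$.
\end{theorem}

Proposition \ref{prop:compact} gives compactness along a homotopy between the discrete and continuous problems. Theorem \ref{th:fem} then follows by the degree argument that is classical for Galerkin methods \cite{Krasnoselskii1964}. Proposition \ref{prop:reduction} reduces all the problems to a single finite-dimensional space, and Theorem \ref{th:generic} follows from a Lipschitz version of the Sard--Smale argument \cite{Smale1965}.

\begin{prop}[Compactness]
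\label{prop:compact}
Let $h_j\to0$ and $t_j\in[0,1]$, and suppose that $\eta_j\in D$ satisfy $\eta_j=t_jG_{h_j}(\eta_j)+(1-t_j)G(\eta_j)$. Then a subsequence of $(\eta_j)$ converges in $L^\infty(\Omega)$ to a member of $S$.
\end{prop}
\begin{proof}
By (\ref{eq:range}) and the convexity of $D_L$, $\dist(\eta_j,D_L)\le Lh_j$. So a subsequence converges uniformly to some $\eta\in D_L$. By Lemma \ref{lem:W} and (\ref{eq:M}), both $G_{h_j}(\eta_j)$ and $G(\eta_j)$ converge to $G(\eta)$. Hence $\eta=G(\eta)$, and $\eta\in S$ by Proposition \ref{prop:fixed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fem}]
Schauder's theorem applies to $G_h$ by (\ref{eq:range}), so $S_h\neq\varnothing$. Part (i) follows from Proposition \ref{prop:compact} with $t_j=1$, together with Lemma \ref{lem:W}.

For (ii), let $B$ be a closed ball that isolates $\rho$. All fixed points of the compact homotopy $tG_h\circ\Pi+(1-t)G\circ\Pi$, $t\in[0,1]$, lie in $D$. For small $h$ none lies on $\partial B$, since Proposition \ref{prop:compact} would otherwise produce a member of $S$ on $\partial B$. By homotopy invariance, $\eta\mapsto\eta-G_h(\Pi\eta)$ has nonzero degree on the interior of $B$, so there is a $\rho_h\in S_h\cap B$. By (i), each subsequence has a further subsequence that converges to a point of $S\cap B=\{\rho\}$.
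\end{proof}

\begin{prop}[Finite-dimensional reduction]
\label{prop:reduction}
There exist a nonzero finite-dimensional space $Y$ of Lipschitz functions, constants $\Lambda$ and $L'$, and maps $\Psi_h:Y\to Y$ and $\varrho_h:Y\to D$, for $0\le h\le h_0$, with the following properties. The maps are Lipschitz with respect to $\|\cdot\|_\infty$, uniformly in $h$, and:
\begin{enumerate}[label=(\alph*)]
\item $S_h^\phi=\varrho_h(\Psi_h^{-1}(\phi))$ for all $\phi\in Y$ with $\|\phi\|_\infty\le1$;
\item $\|\Psi_h(y)-y\|_\infty\le\Lambda$ for all $y\in Y$;
\item $\|\Psi_h(y)-\Psi(y)\|_\infty+\|\varrho_h(y)-\varrho(y)\|_\infty\le C\epsilon_h(L')$ if $\|y\|_\infty\le\Lambda+2$.
\end{enumerate}
\end{prop}
\begin{proof}
For $z\in C(\bar\Omega)$, let $\Phi_h(z):=\chi(W_h(M(I_hz)))$. By (\ref{eq:fixed}), the members of $S_h^\phi$ are the functions $M(I_hz)$ with $z=\phi+\Phi_h(z)$. Since $\chi'$ and $\chi''$ are bounded, the identity
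\begin{align*}
\chi(w)-\chi(w')=(w-w')\int_0^1\chi'(w'+s(w-w'))\,\mathrm ds,
\end{align*}
together with Lemma \ref{lem:W} and (\ref{eq:M}), provides a $\Lambda>0$, independent of $h$, such that
\begin{align*}
\|\Phi_h(z)\|_{0,1}\le\Lambda,\qquad\|\Phi_h(z)-\Phi_h(z')\|_{0,1}\le\Lambda\|z-z'\|_\infty.
\end{align*}
Choose a finite Lipschitz partition of unity $(\psi_i)$ on $\bar\Omega$, subordinate to balls of radius $1/(2\Lambda)$ with centers $x_i\in\bar\Omega$. Let $Y$ be its span and $Pv:=\sum_iv(x_i)\psi_i$. Then $\|Pv\|_\infty\le\|v\|_\infty$ and $\|v-Pv\|_\infty\le\Lip(v)/(2\Lambda)$. Thus $(\mathrm{Id}-P)\Phi_h$ is a contraction on $C(\bar\Omega)$ with constant $1/2$. For each $y\in Y$, the equation
\begin{align}
z=y+(\mathrm{Id}-P)\Phi_h(z)
\label{eq:LS}
\end{align}
therefore has a unique solution $z_h(y)$, which is $2$-Lipschitz in $y$. Define
\begin{align*}
\Psi_h(y):=y-P\Phi_h(z_h(y)),\qquad\varrho_h(y):=M(I_hz_h(y)).
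\end{align*}
These maps are uniformly Lipschitz and satisfy (b). By (\ref{eq:LS}), $z_h(y)-\Phi_h(z_h(y))=\Psi_h(y)$. Conversely, if $z=\phi+\Phi_h(z)$ with $\phi\in Y$, then $z=z_h(y)$ for $y:=\phi+P\Phi_h(z)\in Y$. This proves (a).

If $\|y\|_\infty\le\Lambda+2$, then $z_0(y)=\Psi(y)+\Phi(z_0(y))$, and $\Psi(y)$ lies in a bounded subset of $Y$. Hence $\Lip(z_0(y))\le L'$ for some $L'$ independent of $y$. By (\ref{eq:M}), $M(z_0(y))\in D_{L'}$ and $\|M(I_hz_0(y))-M(z_0(y))\|_\infty\le2L'h$. Then (\ref{eq:Wlip}) and (\ref{eq:Wcons}) give
\begin{align*}
\|\Phi_h(z_0(y))-\Phi(z_0(y))\|_\infty\le C\epsilon_h(L').
\end{align*}
The contraction property yields $\|z_h(y)-z_0(y)\|_\infty\le C\epsilon_h(L')$, and (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:generic}]
Let $Y_c\subset Y$ be the set of points at which $\Psi$ is not differentiable or has a singular derivative. By Rademacher's theorem and the area formula \cite{EvansGariepy1992}, $\Psi(Y_c)$ has measure zero. Fix $\phi\in Y\setminus\Psi(Y_c)$ with $\|\phi\|_\infty\le1$.

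By (b) and Brouwer's theorem, each set $\Psi_h^{-1}(\phi)$ is non-empty and lies in the ball $\{\|y\|_\infty\le\Lambda+1\}$. Near any $y_*\in\Psi^{-1}(\phi)$ we have $\|\Psi(y)-\phi\|_\infty\ge c\|y-y_*\|_\infty$ for some $c>0$. So $\Psi^{-1}(\phi)$ is discrete and compact, and therefore finite. On the rest of the ball, $\|\Psi-\phi\|_\infty$ is bounded away from zero. Consequently,
\begin{align*}
\dist(y,\Psi^{-1}(\phi))\le C\|\Psi(y)-\phi\|_\infty\quad\text{if }\|y\|_\infty\le\Lambda+1.
\end{align*}
By (c), every point of $\Psi_h^{-1}(\phi)$ is within $C\epsilon_h(L')$ of $\Psi^{-1}(\phi)$.

Conversely, let $y_*\in\Psi^{-1}(\phi)$ and $\Gamma_h(y):=y-\Psi'(y_*)^{-1}(\Psi_h(y)-\phi)$. By differentiability at $y_*$ and (c), there is a $C_1$ such that, in a fixed neighborhood of $y_*$,
\begin{align*}
\|\Gamma_h(y)-y_*\|_\infty\le\tfrac12\|y-y_*\|_\infty+C_1\epsilon_h(L').
\end{align*}
For small $h$, $\Gamma_h$ thus maps the closed ball of radius $2C_1\epsilon_h(L')$ about $y_*$ into itself. Brouwer's theorem gives a point of $\Psi_h^{-1}(\phi)$ in that ball. The theorem now follows from (a), (c) and the uniform Lipschitz continuity of $\varrho_h$.
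\end{proof}

\section{The optimality criteria iteration}
\label{sec:oc}

Computed designs are only approximately stationary, so we now examine the algorithm of \cite{Sigmund2001}. Our only idealization is that the bisection for the multiplier is exact. Let $\Sigma_h:=\{\rho\in C_{\gamma,h}:\int_\Omega\rho\,\dx=\gamma|\Omega|\}$ and fix a move limit $m>0$. For $\rho\in\Sigma_h$, the update is
\begin{align}
\Theta_h\rho:=\max\Big\{\rho-m,\ \min\Big\{\rho+m,\ \Pi\sqrt{\rho\,I_hW_h(\rho)/\lambda}\Big\}\Big\},
\tag{OC}\label{OC}
\end{align}
with $\lambda>0$ chosen so that $\Theta_h\rho\in\Sigma_h$. We say that $\Theta_h\rho$ is defined if such a $\lambda$ exists. By monotonicity in $\lambda$, the result does not depend on the choice. The iterates are $\rho_h^0\equiv\gamma$ and $\rho_h^{n+1}:=\Theta_h\rho_h^n$, and the algorithm stops at the first $n$ with $\|\rho_h^{n+1}-\rho_h^n\|_\infty\le\tau$.

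If $\rho\in\Sigma_h$ and $\rho=\Pi(I_hW_h(\rho)/\lambda)$, then $\Theta_h\rho=\rho$. The converse is the case $\tau=0$ of Proposition \ref{prop:stop} below. Thus the fixed points of (\ref{OC}) are exactly the stationary designs with a positive multiplier.

\begin{definition}[Asymptotically stable design]
A design $\rho_*\in S$ is asymptotically stable if, for every $\epsilon>0$, there is an $r>0$ such that each Lipschitz $\eta\in\Sigma_0$ with $\|\eta-\rho_*\|_\infty\le r$ satisfies $\sup_{n\ge0}\|\Theta^n\eta-\rho_*\|_\infty\le\epsilon$ and $\Theta^n\eta\to\rho_*$ uniformly.
\end{definition}

\begin{theorem}[Mesh-independence of the algorithm]
\label{th:oc}
Suppose that \ref{A3} holds.
\begin{enumerate}[label=(\roman*)]
\item For every $\epsilon>0$ there are $\bar h,\bar\tau>0$ such that, for $h\le\bar h$, any $\rho\in\Sigma_h$ with $\|\Theta_h\rho-\rho\|_\infty\le\bar\tau$ is within $\epsilon$ of $S$ in $L^\infty(\Omega)$.
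\end{enumerate}
If \ref{A4} holds, then all the continuous iterates $\rho^n$ are defined and Lipschitz, and:
\begin{enumerate}[label=(\roman*)]
\setcounter{enumi}{1}
\item For each $n$, $\rho_h^n$ is defined for small $h$ and converges uniformly to $\rho^n$. In particular, if the continuous algorithm stops at step $n$ with $\|\rho^{n+1}-\rho^n\|_\infty<\tau$, then the discrete algorithm stops at step $n$ on all sufficiently fine meshes.
\item If $\rho^n$ converges uniformly to an asymptotically stable design, then for small $h$ all the $\rho_h^n$ are defined, and $\sup_{n\ge0}\|\rho_h^n-\rho^n\|_\infty\to0$ as $h\to0$.
\end{enumerate}
\end{theorem}

Part (i) does not depend on the initial guess or on the number of steps taken. It rests on Proposition \ref{prop:stop}, while (ii) and (iii) rest on Proposition \ref{prop:step}.

\begin{prop}[The stopping test]
\label{prop:stop}
If $\|\Theta_h\rho-\rho\|_\infty\le\tau<m$, then, with $\lambda$ as in (\ref{OC}),
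\begin{align*}
\|\rho-\Pi(I_hW_h(\rho)/\lambda)\|_\infty\le2\tau+\tau^2/\rmin.
\end{align*}
\end{prop}
\begin{proof}
Let $z:=I_hW_h(\rho)/\lambda$. The move limits are inactive, so $\Theta_h\rho=\Pi\sqrt{\rho z}$. Pointwise, $\Pi z$ lies between $\rho$ and $z$. Hence $\sqrt{\rho\,\Pi z}$, which takes values in $[\rmin,1]$, lies between $\rho$ and $\Theta_h\rho$. Writing $\sqrt{\rho\,\Pi z}=\rho+t$ with $|t|\le\tau$, we obtain $\Pi z-\rho=2t+t^2/\rho$.
\end{proof}

\begin{remark}
This proof does not use the state equation. Under \ref{F2}, and even for point loads, a design that passes the stopping test is therefore within $2\tau+\tau^2/\rmin$ of one whose total variation is at most $C_*\kappa|\Omega|/R$.
\end{remark}

\begin{prop}[Convergence of one step]
\label{prop:step}
Suppose that \ref{A4} holds and that $\rho\in\Sigma_0$ is Lipschitz. Then $\Theta\rho$ is defined and Lipschitz. If $h_j\to0$ and $\rho_j\in\Sigma_{h_j}$ converge uniformly to $\rho$, then $\Theta_{h_j}\rho_j$ is defined for large $j$ and converges uniformly to $\Theta\rho$.
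\end{prop}
\begin{proof}
By Lemmas \ref{lem:W} and \ref{lem:ucp}, the functions $W(\rho)$ and $W_{h_j}(\rho_j)$, for large $j$, take values in a fixed compact subset of $(0,\infty)$. So there are $0<\lambda_-<\lambda_+$ such that the projected square root in (\ref{OC}) is identically $1$ for $\lambda=\lambda_-$ and identically $\rmin$ for $\lambda=\lambda_+$. The update then has volume at least $\gamma|\Omega|$ in the first case and at most $\gamma|\Omega|$ in the second. Hence $[\lambda_-,\lambda_+]$ contains an admissible multiplier for $\rho$, and an admissible multiplier $\lambda_j$ for $\rho_j$. Formula (\ref{OC}) shows that $\Theta\rho$ is Lipschitz. Along any subsequence on which $\lambda_j$ converges, we can pass to the uniform limit in (\ref{OC}). The limit has volume $\gamma|\Omega|$, and so it equals $\Theta\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:oc}]
(i) Let $h_j\to0$ and $\rho_j\in\Sigma_{h_j}$ with $\|\Theta_{h_j}\rho_j-\rho_j\|_\infty\to0$. It suffices to find a subsequence that converges to a member of $S$. Let $w_j:=W_{h_j}(\rho_j)$. By Proposition \ref{prop:stop}, $\rho_j-\Pi(I_{h_j}w_j/\lambda_j)\to0$ uniformly. For large $j$ we must have $\lambda_j>\delta$; otherwise $\rho_j\ge1-\delta$ in $\{I_{h_j}w_j>\delta\}$, contrary to Lemma \ref{lem:multiplier}. The functions $\Pi(w_j/\lambda_j)$ are thus uniformly Lipschitz. Along a subsequence, $\rho_j\to\rho\in\Sigma_0$ uniformly and $1/\lambda_j\to s\ge0$. By Lemma \ref{lem:W}, $\rho=\Pi(sW(\rho))$. Since $\gamma>\rmin$ we have $s>0$, and $\rho\in S$ by Lemma \ref{lem:pointwise}.

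(ii) This, and the claim about the continuous iterates, follow from Proposition \ref{prop:step} by induction.

(iii) We adapt a restarting argument that is familiar from the approximation of dynamical systems \cite{Stuart1996}. Let $\rho_*=\Theta\rho_*$ be the limit, and let $\mathcal B_r$ be the closed ball of radius $r$ about $\rho_*$ in $L^\infty(\Omega)$. Let $X_h(L_1)$ be the set of functions $I_h\eta\in\Sigma_h$ with $\eta\in D$ and $\Lip(\log\eta)\le L_1$.

By Lemmas \ref{lem:W} and \ref{lem:ucp}, and Proposition \ref{prop:step} applied at $\rho_*$, there are $\epsilon_0,L_0>0$ such that the following holds for small $h$ and all $\rho\in\Sigma_h\cap\mathcal B_{\epsilon_0}$: the update is defined, $\|\Theta_h\rho-\rho\|_\infty<m$, and $\Lip(\log W_h(\rho))\le L_0$. If in addition $\rho=I_h\eta$, then $\Theta_h\rho=I_h\Pi\sqrt{\eta W_h(\rho)/\lambda}$. Taking logarithms, we find that
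\begin{align}
\Theta_h\big(X_h(L_1)\cap\mathcal B_{\epsilon_0}\big)\subset X_h(L_1)\quad\text{for all }L_1\ge L_0.
\label{eq:invariant}
\end{align}

Fix $\epsilon\in(0,\epsilon_0]$, and let $r\le\epsilon/2$ correspond to $\epsilon/2$ in the definition of stability. Choose $n_0$ such that $\rho^n\in\mathcal B_{r/2}$ for $n\ge n_0$. By the proof of Proposition \ref{prop:step}, the multipliers in the first $n_0$ discrete steps can be taken bounded away from zero for small $h$. Since $s\mapsto\Pi\sqrt s$ is Lipschitz, (\ref{OC}) and (ii) provide an $L_1\ge L_0$ such that $\rho_h^{n_0}\in X_h(L_1)\cap\mathcal B_r$ for all small $h$.

We claim that, for small $h$, every discrete orbit that starts in $X_h(L_1)\cap\mathcal B_r$ is again in $\mathcal B_r$ at some later step, and remains in $\mathcal B_\epsilon$ until then. If not, a sequence of offending starting points, with $h\to0$, has a subsequence that converges uniformly to a Lipschitz $\eta\in\Sigma_0\cap\mathcal B_r$. The orbit of $\eta$ remains in $\mathcal B_{\epsilon/2}$ and lies in $\mathcal B_{r/2}$ at some step $n\ge1$. Applying Proposition \ref{prop:step} $n$ times gives a contradiction.

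By (\ref{eq:invariant}), the claim can be applied again at each return. Hence $\rho_h^n\in\mathcal B_\epsilon$, and so $\|\rho_h^n-\rho^n\|_\infty\le2\epsilon$, for all $n\ge n_0$ and all small $h$. The earlier steps are covered by (ii).
\end{proof}

\section{Conclusions}

The division by the density in Sigmund's sensitivity filter turns the optimality conditions of the minimum compliance problem into a variational inequality with a strongly convex potential and a Lipschitz weight. From this structure we have deduced that stationary designs exist, that they obey a perimeter bound of order $1/R$, and that the finite element designs approach them uniformly as the mesh is refined.

Several questions are left open. We have not shown that the optimality criteria iteration always converges, nor that stationary designs minimize any functional. For point loads we obtain compactness, but do not identify an equation for the limit. Finally, our arguments use the sign of the compliance sensitivities, and so they do not cover compliant mechanisms.

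\appendix
\section{The safeguarded filter}

The 88 line code \cite{Andreassen2011} allows $0\le\rho\le1$, takes $k(\rho)=k_0+(1-k_0)\rho^p$ with $0<k_0<1$, and divides by $\max\{\beta,\rho_T\}$ instead of $\rho_T$ in (\ref{eq:sigmund}), with $\beta=10^{-3}$. Its stationary designs satisfy (\ref{FOC}) with $\rmin=0$ and $\alpha'(s)=-1/\max\{\beta,s\}$. This $\alpha$ is affine on $[0,\beta]$. We show that oscillations are confined to this range of densities, and that they can occur there.

\begin{prop}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $\rho_h$ is a stationary design of the safeguarded filter with multiplier $\lambda>0$, then $\max\{\beta,\rho_h\}$ satisfies the bounds of Theorem \ref{th:perimeter}.
\item If $(1-k_0)\beta^p>k_0$, then there is a problem, with $\gamma<\beta$, that has a sequence of discrete stationary designs with no subsequence converging in $L^1(\Omega)$.
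\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $w:=I_hW_h(\rho_h)$ and $\hat\rho:=\max\{\beta,\rho_h\}$. As in Lemma \ref{lem:pointwise}, $\hat\rho=1$ where $w>\lambda\hat\rho$ and $\hat\rho=\beta$ where $w<\lambda\hat\rho$. Thus $\hat\rho$ is the projection of $w/\lambda$ onto $[\beta,1]$, and Theorem \ref{th:perimeter} applies with $\rmin=\beta$.

(ii) Let $\Omega=(0,1)^2$, and let $V$ be defined by $v_1=0$ on $\{x_1=0\}$ and $v_2=0$ on $\{x_2=0\}\cup\{x_2=1\}$. Take $l(\vv)=\int_{\{x_1=1\}}v_1\,\mathrm ds$, and use bilinear elements on uniform square meshes with an even number of columns. If $\rho_h$ depends only on $x_1$, then the exact displacement is $(u_1(x_1),0)$, where $u_1(0)=0$ and $(2\mu_L+\lambda_L)k(\rho_h)u_1'=1$. Indeed, the corresponding stress is constant and diagonal, with first entry $1$. This displacement belongs to $V_h$, and so
\begin{align*}
E_h(\rho_h)=\frac{p}{2\mu_L+\lambda_L}\,\frac{t}{(k_0+t)^2},\qquad t:=(1-k_0)\rho_h^p.
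\end{align*}
The right-hand side is invariant under $t\mapsto k_0^2/t$. By hypothesis, there is therefore a $\beta'\in(0,\beta)$ that gives the same value as $\beta$. Let $\rho_h$ alternate between $\beta'$ and $\beta$ from column to column, and set $\gamma:=(\beta+\beta')/2$. Then $W_h(\rho_h)$ and $\alpha'(\rho_h)$ are constant and the volume constraint is active, so $\rho_h$ is stationary. However, $\rho_h$ converges weakly-* to $\gamma$, while $|\rho_h-\gamma|\equiv(\beta-\beta')/2$.
\end{proof}

The hypothesis of (ii) holds, for example, for $k_0=10^{-9}$ and $p=2$. The volume fraction in this example is far below practical values, but it shows that averaging the sensitivities does not by itself give strong convergence.

\end{document}
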